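# One Two-Level System Synchronizes Any Number of Detuned Quantum Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harmonic oscillators with distinct frequencies, coupled in the rotating-wave approximation to one decaying two-level system, are studied without truncation or linearization. For any number of oscillators and almost all values of the parameters, the mean amplitudes are proved to lock to a single damped oscillation. No smallness of detunings, couplings or damping is required. Under explicit inequalities the frequency, lifetime and phases are determined exactly, and for two oscillators phase locking is proved also for Fock and thermal states. The sufficient conditions previously proposed for this model are shown to need a correction.

## I. INTRODUCTION

Oscillators with different natural frequencies can acquire a common rhythm when they are coupled [1]. In open quantum systems this can result from dissipation alone: if one collective mode outlives the others, it eventually dictates the motion of every component [2,3]. The effect is called transient synchronization and is reviewed in Refs. [4,5].

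The mechanism is well understood when the equations of motion are linear, as for star networks with a leaking center [6] or two resonators sharing a lossy third one [7]. Persistent synchronization has an algebraic theory based on imaginary Liouvillian eigenvalues [8], and necessary and sufficient conditions for it have recently been found in damped qubit chains [9,10].

Militello, Nakazato and Napoli [11] proposed to synchronize two oscillators through a leaking two-level system (TLS). They assumed a detuning much smaller than both the coupling and the decay rate, and treated one collective mode as decoupled. From this semi-quantitative argument they predicted a common frequency, amplitudes and a phase difference. Their extension to $N$ oscillators uses $N-1$ TLSs, or else needs the surviving modes to have close frequencies. Later numerical work found that detuning shifts the phase and can prevent locking [12].

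An exact treatment of this model meets a difficulty absent from linear or finite systems. The TLS saturates, so the equations for the mean amplitudes do not close. Infinitely many decay rates enter, and a state with many quanta might outlive the supposedly protected mode.

In this paper we control all these rates and obtain the following results.

* One TLS synchronizes any number of oscillators, however large their detunings, for almost all parameters (Theorem 3, the main result).
* In explicit parameter regions the frequency, lifetime and phases follow from one polynomial equation (Theorems 1 and 4). The conditions of Ref. [11] turn out to be neither necessary nor sufficient.
* Two oscillators lock their phases also from Fock states, for which Ref. [11] found no visible effect (Theorem 2).

We use the zero-temperature phenomenological master equation of Ref. [11] in the rotating-wave approximation. The terms thereby dropped are those that its analysis treats as small corrections. No further approximation is made.

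In Sec. II we introduce the model and reduce its long-time dynamics to finitely many exponentials. Section III treats two oscillators, Sec. IV treats $N$ oscillators, and Sec. V contains concluding remarks.

## II. THE MODEL

Let $P=\sigma_+\sigma_-$ and consider

$$H=\sum_{k=1}^N\omega_ka_k^\dagger a_k+\omega_0P+\sum_{k=1}^Ng_k\left(e^{i\theta_k}a_k\sigma_++\mathrm{H.c.}\right),\tag{1}$$

$$\dot\rho=-i[H,\rho]+\Gamma\left(\sigma_-\rho\sigma_+-\tfrac12\{P,\rho\}\right).\tag{2}$$

Here $N\ge2$, $g_k>0$, $\Gamma>0$, and $\omega_1,\dots,\omega_N$ are distinct. We absorb the phases $\theta_k$ into the $a_k$. To restore them, multiply $\langle a_k\rangle$ by $e^{-i\theta_k}$. We write

$$\gamma=\frac\Gamma2,\qquad z_0=\omega_0-i\gamma,\qquad g^2=\sum_kg_k^2,\qquad b=\frac1g\sum_kg_ka_k,\qquad D=\max_{k,l}|\omega_k-\omega_l|.$$

Then $H=H_0+V$, with $V=g(\sigma_+b+b^\dagger\sigma_-)$.

### A. Excitation sectors

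The operator $K=H-i\gamma P$ conserves $\hat n=\sum_ka_k^\dagger a_k+P$. Let $K_n$ be its restriction to the finite-dimensional sector $\hat n=n$. As in any master equation without gain [13], the blocks of $\rho$ obey a triangular system,

$$\dot\rho_{nm}=-i\left(K_n\rho_{nm}-\rho_{nm}K_m^\dagger\right)+\Gamma\sigma_-\rho_{n+1,m+1}\sigma_+ .\tag{3}$$

We call $-\mathrm{Im}\,z$ the *rate* of a complex frequency $z$. In a normalized eigenvector $\psi$ of $K_n$ with rate $\kappa$, every operator $O$ satisfies

$$\big\langle i[H,O]-\gamma\{P,O\}\big\rangle=-2\kappa\langle O\rangle .\tag{4}$$

Taking $O=1$ gives $\kappa=\gamma p$, where $p=\langle P\rangle$.

For $n\ge1$ all rates are positive. Indeed, if $P\psi=0$, then $b\psi=0$ and $\psi$ is an eigenvector of $H_0$. Hence $\psi$ is annihilated by

$$b_s=e^{iH_0s}be^{-iH_0s}=\frac1g\sum_kg_ke^{-i\omega_ks}a_k$$

for every $s$. It is then annihilated by each $a_k$, so it is the vacuum $|0\rangle$. We denote the smallest rate of $K_n$ by $\lambda_n$.

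The eigenvalues $z_1,\dots,z_{N+1}$ of $h=K_1$ solve

$$z-z_0=\sum_k\frac{g_k^2}{z-\omega_k}.\tag{5}$$

The eigenvector of $z_j$ has component $1$ on the TLS and $g_k/(z_j-\omega_k)$ on oscillator $k$. We order the rates as $\kappa_1\le\dots\le\kappa_{N+1}$. They sum to $\gamma$, so $\lambda_1=\kappa_1\le\gamma/(N+1)$.

Finally, Eq. (2) gives the exact relation

$$\frac{d}{dt}\langle a_k\rangle=-i\omega_k\langle a_k\rangle-ig_k\langle\sigma_-\rangle .\tag{6}$$

### B. Dissipative dynamics

A saturated TLS drains a single mode at the constant rate $\Gamma/2$ [14]. We need a version for several modes that is uniform over all states, including those in which $b$ is initially empty.

**Lemma 1.** *Fix $r>1$ and $t>0$, and put $c=\gamma(1-1/r)$. As $n\to\infty$,*

$$r^{-n}\,\mathrm{tr}\big[r^{\hat n}\rho(t)\big]\to e^{-ct},$$

*uniformly over initial states in sector $n$.*

In other words, the number of emitted quanta becomes Poissonian with mean $\gamma t$.

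*Proof.* All norms are taken on $\hat n\le n$, and constants are independent of $n$ and of the state. The operator $\tilde\rho=r^{\hat n-n}\rho$ satisfies $0\le\tilde\rho\le\rho$ and obeys Eq. (2) with the jump term divided by $r$. Hence $\frac{d}{ds}\mathrm{tr}\,\tilde\rho=-c\,\mathrm{tr}[(1+\sigma_z)\tilde\rho]$. It therefore suffices to show that

$$I=\int_0^te^{cs}\,\mathrm{tr}[\sigma_z\tilde\rho(s)]\,ds\to0 .$$

*Step 1: the inversion averages out when $b$ is populated.* Define

$$\hat m=b^\dagger b+P,\qquad J=i(\sigma_+b-b^\dagger\sigma_-),\qquad \Lambda=n^{3/4},\qquad G=(\Lambda+\hat m)^{-1}.$$

Both $J$ and $V$ commute with $\hat m$. Moreover $J^2=\hat m$ and $i[V,J]=2g\sigma_z\hat m$. Thus

$$i[V,JG]=2g\sigma_z(1-\Lambda G),\qquad\|JG\|\le\Lambda^{-1/2}.$$

We also have $[H_0,JG]=[H_0,J]G-JG[H_0,\hat m]G$ and $[H_0,\hat m]=b'^\dagger b-b^\dagger b'$, where $b'=[b,H_0]$. The norms of $b'$ and $[H_0,J]$ are $O(\sqrt n)$, while $\|JG^{1/2}\|\le1$ and $\|bG^{1/2}\|\le1$. Therefore $\|[H_0,JG]\|=O(\sqrt n/\Lambda)$. The dissipator is bounded, so

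$$\frac d{ds}\mathrm{tr}[JG\tilde\rho]=2g\,\mathrm{tr}[\sigma_z(1-\Lambda G)\tilde\rho]+O(n^{-1/4}).$$

Multiplying by $e^{cs}$ and integrating by parts gives

$$|I|\le e^{ct}\int_0^t\mathrm{tr}[\Lambda G\rho(s)]\,ds+O(n^{-1/4}).$$

*Step 2: the detunings prevent $b$ from staying empty.* Let $\beta=n^{-7/8}$ and $W_s=\exp(-\beta b_s^\dagger b_s)$. Considering separately $b^\dagger b\ge1/\beta$ and $b^\dagger b<1/\beta$ shows that $\Lambda G\le n^{-1/8}+eW_0$.

Write $b$ as a multiple of $b_s$ plus an orthogonal mode, which commutes with $W_s$. This gives

$$\|[b,W_s]\|\le\sup_m\sqrt m\,(e^\beta-1)e^{-\beta m}=O(\sqrt\beta).$$

The dissipator does not act on $W_s$. Differentiating $\mathrm{tr}[W_{s-u}\rho(u)]$ in $u$ thus leaves only a commutator with $V$, and

$$\mathrm{tr}[W_0\rho(s)]=\mathrm{tr}[W_s\rho(0)]+O(\sqrt\beta).$$

It remains to show that the positive operator $\overline W=\int_0^tW_s\,ds$ has vanishing norm on states with $n'\in\{n-1,n\}$ oscillator quanta. On these states $W_s$ is the $n'$-th tensor power of $e^{-\beta\pi_s}$, where $\pi_s$ projects on the vector $(g_ke^{i\omega_ks})_k$. Hence

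$$\|\overline W\|^N\le\int_{[0,t]^N}\big\|e^{-\beta\pi_{s_1}}\cdots e^{-\beta\pi_{s_N}}\big\|^{n'}\,d^Ns .$$

The determinant $\det(e^{i\omega_ks_j})$ is analytic and not identically zero, since equally spaced small times give a Vandermonde determinant. So for almost every $(s_1,\dots,s_N)$ there is a $\mu>0$ with $\sum_j\pi_{s_j}\ge\mu$. The integrand is then at most $[1-\mu\beta+O(\beta^2)]^{n'}$, which tends to zero because $n\beta\to\infty$. Dominated convergence completes the proof. ∎

This reduces the infinite ladder to a finite one. Below, $\langle\cdot\rangle_0$ is an average in the initial state.

**Lemma 2.** *Let $\langle r^{\hat n}\rangle_0<\infty$ and $0<c'<c$. Then*

$$\langle a_k\rangle(t)=\sum_\zeta Q_{k\zeta}(t)\,e^{-i\zeta t}+O(e^{-c't}).\tag{7}$$

*The sum runs over a finite, state-independent set of exponents*

$$\zeta=z-\bar z',\qquad z\in\mathrm{spec}\,K_n,\quad z'\in\mathrm{spec}\,K_{n-1},\quad n\ge1,\tag{8}$$

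*with rates at most $c'$. The $Q_{k\zeta}$ are polynomials whose coefficients are linear in $\rho(0)$ and bounded by a constant times $\langle r^{\hat n}\rangle_0$. If $\zeta$ occurs only once in (8), counting multiplicities, then*

$$Q_{k\zeta}=C\,\frac{g_k}{\zeta-\omega_k},\tag{9}$$

*with $C$ independent of $k$ and $t$. An expansion like (7) holds for $\langle a_k^\dagger a_l\rangle$, with $z$ and $z'$ both in $\mathrm{spec}\,K_n$, $n\ge1$.*

*Proof.* Let $p_n=\mathrm{tr}\,\rho_{nn}$ and choose $c'<c''<c$. By Lemma 1 there is an $n_0$ such that $\sum_{n\ge n_0}r^np_n$ shrinks by a factor $e^{-c''}$ in every unit of time. Here we use that the diagonal blocks evolve among themselves, and that lower sectors never feed higher ones. The sum is also nonincreasing, so

$$\sum_{n\ge n_0}r^np_n(t)\le e^{c''}e^{-c''t}\langle r^{\hat n}\rangle_0 .$$

Positivity gives $\|\rho_{n,n-1}\|_1\le\sqrt{p_np_{n-1}}$. Thus the blocks with $n>n_0$ contribute $O(e^{-c''t})$ to $\langle a_k\rangle=\sum_n\mathrm{tr}(a_k\rho_{n,n-1})$.

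By Eq. (3), the remaining blocks form a finite vector $y$ obeying $\dot y=-iMy+f(t)$, with $f=O(e^{-c''t})$. The matrix $M$ is block triangular, and its eigenvalues are the exponents (8) with $n\le n_0$. On the spectral subspace with rates above $c'$, the solution is $O(e^{-c't})$. On the complementary subspace it equals

$$e^{-iMt}\Big[y(0)+\int_0^\infty e^{iMs}f(s)\,ds\Big]+O(e^{-c''t}).$$

This proves (7). An eigenvector of $M$ generates an exact solution of Eq. (3), so it obeys Eq. (6). Since $\zeta$ is not real, (9) follows. The diagonal blocks are treated in the same way. ∎

We fix $r$ with $\gamma(1-1/r)>\kappa_1$ and call a state *admissible* if $\langle r^{\hat n}\rangle_0<\infty$. Any $r>1+1/N$ will do. All coherent states, all Fock states, and their finite superpositions are admissible.

## III. EVOLUTIONS

In this section $N=2$ and $D=\omega_1-\omega_2>0$. The mode proposed as protected in Ref. [11] is $d=(g_2a_1-g_1a_2)/g$. In terms of it,

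$$H=\tilde\omega\hat n+\delta\,b^\dagger b+\xi(d^\dagger b+b^\dagger d)+(\omega_0-\tilde\omega)P+V,$$

$$\tilde\omega=\frac{g_2^2\omega_1+g_1^2\omega_2}{g^2},\qquad\xi=\frac{g_1g_2}{g^2}D,\qquad\delta=\frac{g_1^2-g_2^2}{g^2}D .$$

Note that $\delta^2+4\xi^2=D^2$. Put $\Delta=z_0-\tilde\omega$, and assume throughout the section that

$$D\le\frac g4,\qquad D\,|\Delta|\le\frac{g^2}{25}.\tag{10}$$

No lower bound on $\Gamma$ is imposed. The parameters of the figures of Ref. [11] satisfy (10): in units of $\omega_0$ they give $D=0.06$, $g=0.29$ and $|\Delta|\simeq0.0544$.

### A. The longest-lived mode

With $x=z-\tilde\omega$, Eq. (5) reads

$$g^2x=(x-\Delta)(x^2-\delta x-\xi^2).\tag{11}$$

For $|x|\le\xi$, the right side is at most $\sqrt2\,\xi D(|\Delta|+D/2)<g^2\xi/9$ in modulus. By Rouché's theorem exactly one root lies in this disk. It is simple and satisfies $|x|\le\xi/9$.

Its eigenvector has components $(1,\,x/\xi,\,\chi)$ on $d$, $b$ and the TLS, where

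$$\chi=\frac{g\xi}{(x-\delta)(x-\Delta)-g^2}.$$

Since $|(x-\delta)(x-\Delta)|\le\frac{19}{18}D(|\Delta|+D/18)\le0.046\,g^2$, we have $|\chi|\le1.05\,\xi/g$. So this eigenvector has $\sqrt p\le1.05\,\xi/g$.

We now show that no other eigenvector, in any sector $n\ge1$, has so small a $p$. Take one with $\sqrt p\le1.05\,\xi/g$, so that $p\le0.0173$. Define

$$n_d=\langle d^\dagger d\rangle,\quad n_b=\langle b^\dagger b\rangle,\quad u=\langle d^\dagger b\rangle,\quad u_P=\langle Pd^\dagger b\rangle,\quad v=\langle b^\dagger\sigma_-\rangle,\quad w=\langle d^\dagger\sigma_-\rangle,$$

and $\Delta'=\Delta+2i\kappa$. Equation (4) with $O=d^\dagger b$, $d^\dagger\sigma_-$ and $b^\dagger\sigma_-$ gives

$$\xi(n_d-n_b)=-(\delta+2i\kappa)u-gw+2i\gamma u_P,\tag{12a}$$

$$g(u-2u_P)=\xi v-\Delta'w,\tag{12b}$$

$$g\big(n_b-2\langle Pb^\dagger b\rangle-p\big)=\xi w+(\delta-\Delta')v.\tag{12c}$$

The Cauchy–Schwarz inequality and $\langle P(d^\dagger d+b^\dagger b)\rangle=(n-1)p$ give

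$$|v|,|w|\le\sqrt{np},\qquad 2|u_P|\le(n-1)p,\qquad\langle Pb^\dagger b\rangle\le(n-1)p .$$

Conditions (10) give $\xi^2\le g^2/64$ and $\xi(D+|\Delta|)\le0.05125\,g^2$. They also give $\kappa\le\xi$, whence $|\delta+2i\kappa|\le D$. Finally, $|\Delta'|\le|\Delta|$ and $\gamma\le|\Delta|$.

From (12c), $n_b\le(2n-1)p+0.071\sqrt n$. Since $n_d+n_b+p=n$,

$$n_d-n_b\ge0.93\,n-0.142\sqrt n .\tag{13}$$

Inserting (12b) into (12a) gives instead

$$n_d-n_b\le\frac{D+|\Delta|}{\xi}(n-1)p+\frac{g\sqrt{np}}{\xi}\Big[1+\frac{D(\xi+|\Delta|)}{g^2}\Big]\le0.057(n-1)+1.125\sqrt n .\tag{14}$$

Together, (13) and (14) require $0.873\,n+0.057\le1.267\sqrt n$, which is false for every $n\ge2$. For $n=1$, Eq. (13) gives $n_b<n_d$, so $|x|=\xi\sqrt{n_b/n_d}<\xi$ and we recover the root found above.

That root is therefore $z_1$, and

$$\kappa_1<\kappa_2,\qquad\kappa_1\le0.0173\,\gamma,\qquad\lambda_n>\kappa_1\quad\text{for all }n\ge2 .\tag{15}$$

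In the rest of this section we take $r=1.04$, which makes $c>2\kappa_1$.

### B. Coherent states and mean amplitudes

By (15), $z_1$ is strictly slower than every other exponent (8), so Lemma 2 gives the asymptotic motion.

For a coherent state of amplitudes $\alpha_1,\alpha_2$, with the TLS in its ground state, the bound in Lemma 2 makes the coefficient $C$ real analytic in the $\alpha_k$. Its linear part comes from the block $\rho_{10}$ alone and is not zero. Hence $C$ vanishes only on a null set of amplitudes.

To follow the amplitude at finite times, define $L=d+(x/\xi)b+\chi\sigma_-$. Then

$$[L,K]=z_1L-2g\chi Pb,\qquad\frac d{dt}\langle L\rangle=-iz_1\langle L\rangle+2ig\chi\langle Pb\rangle .\tag{16}$$

Let $q_n=\mathrm{tr}(P\rho_{nn})$. Positivity gives

$$|\langle Pb\rangle|\le\sum_n\sqrt{(n-1)q_nq_{n-1}}\le\sum_n\sqrt n\,q_n .$$

The probability of $\hat n\ge n$ decreases at the speed $\Gamma q_n$, so $\Gamma\int_0^\infty q_n\,dt$ is at most its initial value. Summing over $n$ yields $\int_0^\infty|\langle Pb\rangle|\,dt\le\langle\hat n^{3/2}\rangle_0/\Gamma$. Integrating (16), we obtain the following result.

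**Theorem 1.** *Under (10), every admissible state satisfies*

$$\langle a_k\rangle(t)=e^{-iz_1t}\Big[C\,\frac{g_k}{z_1-\omega_k}+O(e^{-\epsilon t})\Big]$$

*for some $\epsilon>0$, with $C\neq0$ for almost every coherent state. Moreover, for all $t\ge0$,*

$$\big|\langle L\rangle(t)-e^{-iz_1t}\langle L\rangle_0\big|\le2.1\,\frac\xi\Gamma\,\langle\hat n^{3/2}\rangle_0 .\tag{17}$$

With the $\theta_k$ restored, the locked phase difference is exactly

$$\varphi=\theta_1-\theta_2+\arg\frac{z_1-\omega_1}{z_1-\omega_2}.$$

To leading order in $D^2/g^2$ and $D|\Delta|/g^2$,

$$z_1\simeq\tilde\omega+\frac{\xi^2}{g^2}\Big(\omega_0-\tilde\omega-\frac{i\Gamma}2\Big),\qquad\varphi\simeq\pi-(\theta_2-\theta_1)+\frac{\Gamma D}{2g^2}.$$

The first terms are the predictions of Ref. [11]. The corrections give the lifetime, the frequency pulling, and a phase shift of the kind seen numerically in Ref. [12].

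The condition $\xi\ll\Gamma$ of Ref. [11] is thus not needed for locking. By (17), its role is to make the surviving amplitude follow the linear prediction, up to about $\Gamma/\xi$ quanta.

Some dependence on the number of quanta is unavoidable. Since $|\langle\sigma_-\rangle|\le1/2$, Eq. (6) keeps the instantaneous frequency of $\langle a_k\rangle$ within $g_k/(2|\langle a_k\rangle|)$ of $\omega_k$. Large oscillations must therefore decay before they can lock.

### C. Fock states and arbitrary initial states

For Fock states the mean amplitudes vanish, so we turn to correlations. By (15) and Lemma 2,

$$\langle a_k^\dagger a_l\rangle(t)=e^{-2\kappa_1t}\Big[C'\,\frac{g_kg_l}{(\bar z_1-\omega_k)(z_1-\omega_l)}+O(e^{-\epsilon t})\Big].$$

Equations (3) and (16) show that $C'$ is a positive multiple of

$$\langle0|L\rho_{11}(0)L^\dagger|0\rangle+\Gamma\int_0^\infty e^{2\kappa_1t}\langle0|L\sigma_-\rho_{22}(t)\sigma_+L^\dagger|0\rangle\,dt .\tag{18}$$

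Suppose the initial state has some weight on $\hat n\ge2$. This weight decays through sector 2, so $\rho_{22}(t_0)\ne0$ for some $t_0$. For $t\ge t_0$,

$$\rho_{22}(t)\ge e^{-iK_2(t-t_0)}\rho_{22}(t_0)e^{iK_2^\dagger(t-t_0)} .$$

If $C'$ vanished, $\langle0|L\sigma_-$ would annihilate a nonzero invariant subspace of $K_2$. It would then annihilate an eigenvector $\psi$, with eigenvalue $z$. From $[a_k,K]=\omega_ka_k+g_k\sigma_-$ we would get

$$(z-z_1-\omega_k)\langle0|La_k|\psi\rangle=0 .$$

The first factor is nonzero because $\lambda_2>\kappa_1$. As $L$ commutes with $a_k$ and $\sigma_-$, all components of $L\psi$ vanish. Equation (16) then gives $Pb\psi=0$, and $PL\psi=0$ gives $Pd\psi=0$. But $P\psi$ contains exactly one oscillator quantum, so $P\psi=0$. This contradicts the positivity of the rates, and we have proved the following.

**Theorem 2.** *Under (10), let the initial state have $\langle1.04^{\hat n}\rangle_0<\infty$ and nonzero weight on $\hat n\ge2$. Then, with the $\theta_k$ restored,*

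$$\frac{\langle a_1^\dagger a_2\rangle}{\sqrt{\langle a_1^\dagger a_1\rangle\langle a_2^\dagger a_2\rangle}}\to e^{i\varphi}$$

*exponentially fast.*

There are no exceptional states in this class. It contains all nonvacuum coherent states, and all nonvacuum thermal states with fewer than 25 mean quanta per oscillator. One-quantum Fock states obey the same limit, by the first term of (18).

## IV. GENERALIZING THE MODEL

### A. Any number of oscillators and any detuning

We now drop (10) and let $N$ be arbitrary. By Lemma 2, locking follows if no two exponents (8) have the same rate.

This needs proof, because the rates depend on few parameters. If the TLS were replaced by an oscillator, they would be sums of the $\kappa_j$ and would be degenerate for all parameter values. It is the nonlinearity that separates them.

**Lemma 3.** *For Lebesgue-almost all $(\omega_k,g_k,\omega_0,\Gamma)$, every $K_n$ has simple spectrum and the exponents (8) have pairwise distinct rates.*

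*Proof.* A countable union of null sets is null, so it suffices to treat $n\le n_0$. The rate of $z-\bar z'$ is $-\mathrm{Im}(z+z')$, and simple eigenvalues are holomorphic in $z_0$. We first show that the derivatives $\partial_{z_0}(z+z')$ are generically distinct.

Take rationally independent $\omega_k$ and small couplings, so that the spectra are simple. Label an unperturbed state with occupations $m_k$ by $(s,\mu)$:

* if the TLS is in its ground state, $s=1$, $\mu_k=m_k$ and $n=\sum_k\mu_k$;
* if it is excited, $s=-1$, $\mu_k=m_k+1$ and $n=\sum_k\mu_k-N+1$.

Put $\nu_k=\omega_k-z_0$. In Rayleigh–Schrödinger theory the second-order shift is $\sum_ks\mu_kg_k^2/\nu_k$. At fourth order, the paths that move one quantum between oscillators $k\ne l$ contribute

$$\sum_{k\ne l}\frac{g_k^2g_l^2\,\mu_k(s\mu_l+1)}{\nu_k^2(\omega_k-\omega_l)},$$

and the normalization term is $-s\sum_{k,l}g_k^2g_l^2\mu_k\mu_l/(\nu_k^2\nu_l)$. Using $\nu_k-\nu_l=\omega_k-\omega_l$ to combine them,

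$$z=\sum_km_k\omega_k+\frac{1-s}2z_0+\sum_k\Big[\frac{s\mu_kg_k^2}{\nu_k}-\frac{s\mu_k^2g_k^4}{\nu_k^3}\Big]+\sum_{k\ne l}\frac{g_k^2g_l^2(2s\mu_k\mu_l+\mu_k)}{\nu_k^2(\omega_k-\omega_l)}+O(g^6).$$

The functions $\nu_k^{-3}$ and $\nu_l^{-3}$ of $z_0$ are linearly independent. Hence $\partial_{z_0}(z+z')$, as a function of $z_0$ and the couplings, determines

$$s+s',\qquad s\mu_k+s'\mu_k',\qquad s\mu_k^2+s'\mu_k'^2,\qquad2s\mu_k\mu_l+2s'\mu'_k\mu'_l+\mu_k+\mu_k'\quad(k\ne l).$$

These numbers determine the unordered pair of labels. To see this, let $\mu^\pm=\mu\pm\mu'$.

* If $s=s'$, they give $\mu^+$ and all products $\mu_k^-\mu_l^-$, hence $\mu^-$ up to a sign.
* If $s\neq s'$, name the labels so that $s=1$. They give $\mu^-$, the products $\mu_k^-\mu_k^+$, and $\mu_k^-\mu_l^++(\mu_l^-+1)\mu_k^+$ for $k\ne l$. These fix $\mu_k^+$ unless $\mu_k^-=0$ and $\mu_l^-=-1$ for all $l\ne k$. In that case both states lie in the same sector, which (8) excludes.

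The order within the pair is fixed by the sectors. Thus distinct pairs have distinct functions $\partial_{z_0}(z+z')$.

Let $\Phi$ be the product of the differences of these derivatives, over all ordered couples of distinct pairs. We have shown that $\Phi\not\equiv0$. Each $\partial_{z_0}z$ is rational in $z$ and the parameters, by implicit differentiation of the characteristic polynomial. Also, $\Phi$ is symmetric in the eigenvalues of each $K_n$. So $\Phi$ is a nonzero rational function of the parameters.

Outside a closed null set, therefore, $\Phi$ and all the discriminants are nonzero. There, by the Cauchy–Riemann equations, each difference of two rates has a nonzero gradient in $(\omega_0,\Gamma)$. Its zeros form a hypersurface, which is null. ∎

**Theorem 3.** *Let $N\ge2$. For almost all parameters there are a complex frequency $\zeta$ with rate in $(0,\kappa_1]$, a number $\epsilon>0$, and a linear functional $C\not\equiv0$, such that every admissible initial state $\rho$ satisfies*

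$$\langle a_k\rangle(t)=e^{-i\zeta t}\Big[C(\rho)\,\frac{g_k}{\zeta-\omega_k}+O(e^{-\epsilon t})\Big],\qquad k=1,\dots,N .\tag{19}$$

*If $\rho$ has a bounded number of quanta and $C(\rho)=0$, then either all $\langle a_k\rangle$ vanish identically, or (19) holds with another exponent and a nonzero coefficient.*

*Proof.* Apply Lemma 2 with $\kappa_1<c'<c$. Among the exponents whose coefficient is nonzero for some admissible state, let $\zeta$ have the smallest rate. The exponent $z_1$ is among them, as is seen by superposing its eigenvector with the vacuum. By Lemma 3, $\zeta$ is simple and all the others are strictly faster. Equation (9) then gives (19).

For a bounded number of quanta the system (3) is finite, so $\langle a_k\rangle$ is an exact finite sum of terms (9). We take the slowest nonzero one. ∎

Thus, apart from the states in the hyperplane $C=0$, all $N$ oscillators acquire the frequency $\mathrm{Re}\,\zeta$. Their phase differences and amplitude ratios do not depend on the initial state.

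### B. The common frequency

Theorem 3 does not say which sectors $\zeta$ comes from. The next result identifies it through a condition that involves only the roots of Eq. (5). Define

$$\Pi=\prod_{j,k=1}^{N+1}\frac{\kappa_j+\kappa_k}{\kappa_j+\kappa_k-\kappa_1}\le2^{(N+1)^2}.$$

**Theorem 4.** *Suppose that*

$$D\le(\Gamma-2\kappa_1)\,\frac{\sqrt\Pi}{\Pi-1}.\tag{20}$$

*Then $\lambda_n>\kappa_1/2$ for all $n$. If $\kappa_1<\kappa_2$, Eq. (19) holds with $\zeta=z_1$, and $C\ne0$ for almost every coherent state. If instead the slowest roots of (5) are simple and there are at least two of them, then $\langle a_2\rangle/\langle a_1\rangle$ has no limit for almost every coherent state.*

For two oscillators, $\Pi\le512$ and $2\kappa_1\le\Gamma/3$. So (20) holds whenever $D\le\Gamma/34$, whatever the couplings and $\omega_0$. For any $N$, if $\kappa_1\ll\kappa_2$, the right side of (20) is close to $\sqrt2\,\Gamma$.

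*Proof.* Suppose $K_n$, with $n\ge2$, has a normalized eigenvector of rate $\kappa\le\kappa_1/2$. Set $a_0=\sigma_-$ and define, for $i,j=0,\dots,N$,

$$R_{ij}=\langle a_j^\dagger a_i\rangle,\qquad S_{ij}=\langle a_j^\dagger Pa_i\rangle,\qquad T=R-2S .$$

Then $S\ge0$, its row and column $0$ vanish, $\mathrm{tr}\,S=(n-1)p$ and $\mathrm{tr}\,R=n$. Equation (4) with $O=a_j^\dagger a_i$ becomes

$$-i(hT-Th^\dagger)+2\kappa T=2Z,\qquad Z=\gamma'S+i[\Omega,S],$$

where $\gamma'=\gamma-2\kappa>0$ and $\Omega=\mathrm{diag}(\omega_0,\dots,\omega_N)$. Since $\kappa<\kappa_1$, this Lyapunov equation can be integrated:

$$\mathrm{tr}\,T=-2\,\mathrm{tr}(XZ),\qquad X=\int_0^\infty e^{2\kappa t}e^{ih^\dagger t}e^{-iht}\,dt\ge0 .$$

If $S$ were a rank-one projector, $Z$ would have at most one negative eigenvalue, equal to $-\frac12(\sqrt{\gamma'^2+4\varsigma^2}-\gamma')$. Here $\varsigma\le D/2$ is the standard deviation of $\Omega$ in that state. Decomposing $S$ into such projectors gives

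$$\mathrm{tr}\,T\le(n-1)p\,\|X\|\big(\sqrt{\gamma'^2+D^2}-\gamma'\big).$$

On the other hand, $\mathrm{tr}\,T>(n-1)(1-2p)$. Hence

$$\gamma'<\kappa\|X\|\big(\sqrt{\gamma'^2+D^2}-\gamma'\big).\tag{21}$$

To bound $X$, we integrate by parts:

$$1+2\kappa X=\Gamma\int_0^\infty e^{2\kappa t}e^{ih^\dagger t}Pe^{-iht}\,dt .$$

For simple roots, the matrix elements of this operator between the eigenvectors of Sec. II A are $\Gamma/[i(z_k-\bar z_j)-2\kappa]$. At $\kappa=0$ they form the Gram matrix. The numerator of Cauchy's determinant formula does not depend on $\kappa$, so

$$\det(1+2\kappa X)=\prod_{j,k}\frac{|i(z_k-\bar z_j)|}{|i(z_k-\bar z_j)-2\kappa|}\le\prod_{j,k}\frac{\kappa_j+\kappa_k}{\kappa_j+\kappa_k-2\kappa}\le\Pi .$$

The bound extends to multiple roots by continuity. As $X\ge0$, it implies $2\kappa\|X\|\le\Pi-1$. Equation (21) then gives $D>2\gamma'\sqrt\Pi/(\Pi-1)$. Since $2\gamma'\ge\Gamma-2\kappa_1$, this contradicts (20).

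Every exponent (8) with $n\ge2$ therefore has rate at least $\lambda_n+\lambda_{n-1}>\kappa_1$, and the slowest roots of (5) dominate (7). As in Sec. III B, their coefficients are nonzero for almost every coherent state. If there are several such roots, they have different frequencies and different ratios $(z_j-\omega_1)/(z_j-\omega_2)$. Then $\langle a_2\rangle/\langle a_1\rangle$ cannot converge. ∎

### C. A case without synchronization

The exceptional parameters in Theorem 3 do exist. Take $N=2$, $g_1=g_2$ and $\omega_0=(\omega_1+\omega_2)/2$. Setting $x=iy$, Eq. (11) becomes the real cubic

$$(y+\gamma)(y^2+\xi^2)+g^2y=0,\qquad\xi=D/2 .$$

Suppose $g^2<\Gamma D/4=\gamma\xi$. For $-\gamma/2\le y<0$ the first term is at least $\gamma\xi|y|$, so there is no real root in $[-\gamma/2,0]$. Because $\kappa_1\le\gamma/3$, the slowest roots form a complex conjugate pair. If also $D\le\Gamma/34$, Theorem 4 shows that almost every coherent state beats forever.

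This happens, for example, when $D:g:\Gamma=1:10^2:10^5$. These values satisfy the conditions $\xi\ll g$ and $\xi\ll\Gamma$ proposed as sufficient in Ref. [11], and $\omega_0$ may be arbitrarily large.

The reason is that an overdamped TLS drains $b$ only at a rate of order $g^2/\Gamma$, which can be smaller than $D$. The same scale sets the locking threshold of the linear three-mode circuit of Ref. [7]. The second inequality in (10) supplies the missing condition.

## V. CONCLUSIONS

One leaking TLS synchronizes any number of detuned oscillators for almost all parameters. Its nonlinearity enters the proof twice. Saturation leaves only finitely many excitation sectors relevant at long times, and the anharmonic level shifts separate their decay rates.

Under either (10) or (20), no state with several quanta can take over the long-time motion. The frequency, lifetime and phases are then given exactly by Eq. (5). For two oscillators under (10), the locking also appears in the correlations of Fock and thermal states.

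The results have three limits. First, the synchronized motion always decays, and when the two slowest rates are close little amplitude remains by the time locking sets in. Second, outside (10) and (20) we have not proved that $\zeta=z_1$. Third, the theorems concern Eq. (2). Counter-rotating terms and thermal noise may change the behavior at very long times and are not covered.

## References

[1] A. Pikovsky, M. Rosenblum, and J. Kurths, *Synchronization: A Universal Concept in Nonlinear Sciences* (Cambridge University Press, 2001).

[2] G. L. Giorgi, F. Galve, G. Manzano, P. Colet, and R. Zambrini, Phys. Rev. A **85**, 052101 (2012).

[3] G. Manzano, F. Galve, G. L. Giorgi, E. Hernández-García, and R. Zambrini, Sci. Rep. **3**, 1439 (2013).

[4] G. L. Giorgi, A. Cabot, and R. Zambrini, *Transient synchronization in open quantum systems*, arXiv:1907.06886.

[5] P. Solanki *et al.*, *Quantum Synchronization*, arXiv:2607.19328.

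[6] B. Militello, D. Chruściński, and A. Napoli, *Star network synchronization led by strong-coupling induced frequency squeezing*, arXiv:1710.11025.

[7] A. Ayoub and E. R. Bittner, *Transient Synchronization and Entanglement through Shared Dissipation in Circuit QED*, arXiv:2611.21999.

[8] B. Buča, C. Booker, and D. Jaksch, *Algebraic Theory of Quantum Synchronization and Limit Cycles under Dissipation*, arXiv:2103.01808.

[9] B. Çakmak, K. Sümer, S. Campbell, and G. Karpat, *Synchronization in a dissipative quantum many-body system*, arXiv:2604.18707.

[10] K. Sümer, E. Y. Aldırmaz, S. Campbell, B. Çakmak, and G. Karpat, *Quantum synchronization in XX chains under relaxation*, arXiv:2611.14657.

[11] B. Militello, H. Nakazato, and A. Napoli, *Synchronizing Quantum Harmonic Oscillators through Two-Level Systems*, arXiv:1705.04667.

[12] S. Siwiak-Jaszek, T. P. Le, and A. Olaya-Castro, *Synchronisation phase as an indicator of persistent quantum correlations between subsystems*, arXiv:2006.16209.

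[13] J. M. Torres, *Closed form solution of Lindblad master equations without gain*, arXiv:1403.3686.

[14] M. Bhattacharya, K. D. Osborn, and A. Mizel, *Jaynes Cummings treatment of superconducting resonators with dielectric loss due to two-level systems*, arXiv:1105.3446.
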